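\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{soul}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\repAR}{\rep_k(A_\R)}
\newcommand{\DbAR}{\mathcal D^b(A_\R)}
\newcommand{\CAR}{\mathcal C(A_\R)}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Folding Continuous Quivers of Type $A$]{Folding Continuous Quivers of Type $A$:\\ A Short Proof of the Derived Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

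\begin{document}

\begin{abstract}
Igusa, Rock, and Todorov showed that continuous quivers of type $A$ fall into three derived equivalence classes.
We give a short proof.
We fold the quiver into a totally ordered set, over which its projectives become two-term complexes.
The Euler form recovers this set up to rotation, and the three classes are told apart by counting Dedekind gaps.
We conclude by using the same folding to reprove their theorems on mutation and on embeddings of cluster theories.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
The derived category of an $A_n$ quiver does not depend on the orientation \cite{Happel}.
Igusa, Rock, and Todorov introduced continuous quivers of type $A$ in Part (I) of their series \cite{IRT1} and classified them up to derived equivalence in Part (III) \cite{IRT3}.
Their proof is the only one we know of.
It rests on the Auslander--Reiten space built by Rock in Part (II) \cite{Rock2}.
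Two inductions with the octahedral axiom show that the geometry of this space determines every cone, and an analysis of line segments in the space separates the classes.

Since then Liu and Zhao have defined reflection functors, which give equivalences between subcategories of representations \cite{LZ}.
For quivers with finitely many sinks and sources, Igusa and Rock have defined a continuous tilting, which reverses an end segment and gives a bijection on indecomposable representable modules \cite{IR}.

Several ideas below are borrowed.
Folding is the continuous form of the polygon that Barnard, Gunawan, Meehan, and Schiffler attach to an $A_n$ quiver \cite{BGMS}.
A similar reordering is used in zigzag persistence \cite{DH}.
Lemma \ref{lem:tilting} is the standard tilting argument \cite{Beilinson,Happel}.
For finite sets, Proposition \ref{prop:rotation} is the familiar cyclic symmetry of the derived category of type $A_n$ (see \cite{DK}).
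Categories attached to infinite linear and cyclic orders are studied in \cite{vR,ITcyclic}.
Arc models for $\mathbf E$-clusters, of which Section \ref{sec:chords} is a variant, are due to Rock \cite{Rock4}.

\subsection{Contributions}
For a continuous quiver $A_\R$ of type $A$, let $u(A_\R)\in\{0,1,2\}$ be the number of sides on which its set of sinks and sources is unbounded.
Thus $u(A_\R)=0$ means that this set is finite.
Our purpose is to give a new proof of the classification \cite[Theorem 1.2.1]{IRT3}.

\begin{theorem}[Theorem \ref{thm:main}]
There is a triangulated equivalence $\DbAR\simeq\D^b(A'_\R)$ if and only if $u(A_\R)=u(A'_\R)$.
\end{theorem}

The only input from the series is the list of projectives and the global dimension, both from Part (I).
Our functors are defined on complexes, so they preserve cones automatically.
The converse is a computation with vectors $e_b-e_a$ in a lattice.
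We need neither the Auslander--Reiten space nor a classification of objects or triangles in the derived category.
The equivalences we construct are $k$-linear, while those we rule out need not be.

The proof is complete at the end of Section \ref{sec:derived}.
Section \ref{sec:clusters} is a supplement which recovers \cite[Theorems 1.2.2 and 1.2.4]{IRT3}.

\begin{theorem}[Theorems \ref{thm:mutation} and \ref{thm:embedding}]
Let $A_\R$ have any orientation.
A member of an $\mathbf E$-cluster has at most one replacement, and making the replacement gives an $\mathbf E$-cluster.
The cluster theories of $\mathcal C(A_n)$, $\mathcal C(A_\infty)$, and $\mathcal C_\pi$ all embed in $\mathscr T_{\mathbf E}(\CAR)$.
\end{theorem}

\section{Preliminaries}
In this section we recall what we need from Part (I) and describe the projectives by their endpoints.
Throughout, $k$ is a field.

\subsection{Continuous Quivers and Their Projectives}

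\begin{definition}
A \ul{continuous quiver of type $A$}, written $A_\R$, is given by a set $S\subset\R$ without accumulation points and a numbering of the segments $[s_n,s_{n+1}]$ into which $S$ divides the line.
Here $n$ runs over a set $N$ of consecutive integers.
If $S$ is bounded below the first segment starts at $-\infty$, and if $S$ is bounded above the last one ends at $+\infty$.
The partial order $\preceq$ agrees with $\leq$ on the segments with $n$ even and with $\geq$ on those with $n$ odd.
Distinct points that share no segment are incomparable.

A \ul{representation} consists of vector spaces $V(x)$, $x\in\R$, with functorial maps $V(x)\to V(y)$ for $y\preceq x$.
For an interval $I\subset\R$, the representation $M_I$ is $k$ on $I$ and $0$ elsewhere, with identity maps inside $I$.
\end{definition}

Consider the $M_I$ for which $I$ is a nonempty set of one of the forms
\begin{equation}\label{eq:projectives}
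\{x\in\R: x\preceq z\},\qquad \{x\in\R: x\preceq z,\ x<z\},\qquad \{x\in\R: x\preceq z,\ x>z\},
\end{equation}
where $z\in\R\cup\{\pm\infty\}$.
The quotients of their finite direct sums form the category $\repAR$ of \ul{finitely generated} representations.
Its bounded derived category is $\DbAR$.

\begin{theorem}[{\cite[Sections 2 and 3]{IRT1}}]\label{thm:part one}
The category $\repAR$ is abelian and Krull--Schmidt, of global dimension $1$.
Its indecomposable projectives are the $M_I$ with $I$ as in \eqref{eq:projectives}.
\end{theorem}

Consequently $\DbAR$ is equivalent to the bounded homotopy category of projectives.

\subsection{Cuts}

\begin{definition}
Insert two symbols $x^-<x<x^+$ immediately around each $x\in\R$, and put $x^-=x^+=x$ for $x=\pm\infty$.
We call the $x^\pm$ \ul{cuts}.
Let
\[ C_n=\{\text{cuts }c: s_n^+\leq c\leq s_{n+1}^-\},\qquad C=\coprod_{n\in N}C_n. \]
A cut in $C_n$ is \ul{even} or \ul{odd} according to the parity of $n$, except that $-\infty$ is always odd and $+\infty$ is always even.
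For $a<b$ in $C$ we write $M_{ab}$ for $M_I$, where $I=\{x\in\R:a<x<b\}$.
\end{definition}

In this notation the list \eqref{eq:projectives} consists of the $M_{ab}$, $a<b$, such that
\begin{enumerate}
\item[(P1)] $a=s_n^-$ and $b\in C_n$, with $n\in N$ even; or
\item[(P2)] $a\in C_n$ and $b=s_{n+1}^+$, with $n\in N$ odd; or
\item[(P3)] $a=s_n^-$ and $b=s_{n+2}^+$, with $n$ even and $n,n+1\in N$.
\end{enumerate}
Let $\mathcal P$ be the set of these pairs $(a,b)$, partially ordered by inclusion of the corresponding intervals.

\begin{lemma}\label{lem:projectives}
Let $(a,b),(c,d)\in\mathcal P$.
\begin{enumerate}
\item The space $\Hom(M_{ab},M_{cd})$ is spanned by the inclusion if $c\leq a$ and $b\leq d$, and is $0$ otherwise.
\item The cut $a$ is odd and the cut $b$ is even.
\item It is impossible that $a<c<d<b$.
\item The graph with vertex set $C$ and edge set $\mathcal P$ is connected.
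\end{enumerate}
\end{lemma}
\begin{proof}
(1) A morphism $M_I\to M_J$ is given by scalars $f(x)$, $x\in I$, which vanish outside $J$.
Our intervals are closed downward under $\preceq$, so naturality says that $f(x)=f(y)$ whenever $y\preceq x$ in $I$.
That is, $f$ is constant.

(2) This is read off from the list.

(3) In (P1) and (P2) the cuts strictly between $a$ and $b$ all have the same parity.
In (P3) the even ones precede the odd ones.
But $c$ is odd and $d$ is even.

(4) By (P1) and (P2), each $C_n$ lies in one component, along with $s_n^-$ if $n$ is even and with $s_{n+1}^+$ if $n$ is odd.
Let $n,n+1\in N$.
If $n$ is odd then $C_n$ is connected to $C_{n+1}$ because $s_{n+1}^+\in C_{n+1}$.
If $n$ is even they are connected by (P3).
\end{proof}

\section{Derived Equivalence}\label{sec:derived}
In this section we attach a triangulated category $\D(L)$ to each totally ordered set $L$.
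We show that $\DbAR$ is of this form and then determine how much of $L$ the category remembers.

\subsection{Two-Term Complexes}

\begin{definition}
For a poset $Q$, let $kQ$ be the category of finite direct sums of objects $E_p$, $p\in Q$, where $\Hom(E_p,E_q)$ is $k$ if $p\leq q$ and is $0$ otherwise.
Composition is multiplication, and we call the map $1:E_p\to E_q$ \ul{canonical}.
Let $\K(Q)$ be the bounded homotopy category of $kQ$.

Let $L$ be a totally ordered set with at least two elements.
For $a<b$ in $L$, let $X_{ab}$ be the canonical map $E_a\to E_b$, regarded as a complex in degrees $-1$ and $0$.
Let $\D(L)$ be the full triangulated subcategory of $\K(L)$ generated by the $X_{ab}$.
\end{definition}

\begin{lemma}\label{lem:hom}
In $\K(L)$ we have
\[ \Hom(X_{ab},X_{cd}[i])\cong\begin{cases} k & i=0\text{ and }a\leq c<b\leq d,\\ k & i=1\text{ and }c<a\leq d<b,\\ 0&\text{otherwise.}\end{cases} \]
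A generator is given by the canonical maps $E_a\to E_c$ and $E_b\to E_d$ in the first case, and by the canonical map $E_a\to E_d$ in the second.
\end{lemma}
\begin{proof}
These spaces are the cohomology of the complex
\[ \Hom(E_b,E_c)\longrightarrow \Hom(E_a,E_c)\oplus\Hom(E_b,E_d)\longrightarrow\Hom(E_a,E_d) \]
in degrees $-1,0,1$.
Every component between nonzero spaces is an isomorphism.
If $b\leq c$ the complex is $k\to k^2\to k$ and is acyclic.
If $d<a$ it is zero.
Otherwise $c<b$ and $a\leq d$, and the complex is $0\to k^j\to k$, where $j$ counts how many of $a\leq c$ and $b\leq d$ hold.
The values $j=2$, $0$, $1$ give the three cases, respectively.
\end{proof}

\begin{lemma}\label{lem:tilting}
Let $p\mapsto T_p$ be a functor from a poset $Q$ to the category of complexes over $kL$ and chain maps.
Suppose that
\begin{enumerate}
\item in $\K(L)$, the map $T_p\to T_q$ is a basis of $\Hom(T_p,T_q)$ for $p\leq q$, and all other spaces $\Hom(T_p,T_q[i])$ vanish;
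\item each $T_p$ is a shift of some $X_{ab}$, and the pairs $(a,b)$ that occur are the edges of a connected graph with vertex set $L$.
\end{enumerate}
Then there is a $k$-linear triangulated equivalence $\K(Q)\to\D(L)$ sending $E_p$ to $T_p$.
\end{lemma}
\begin{proof}
Extend $T$ linearly to $kQ$.
Applying it termwise and taking total complexes gives a triangulated functor $\K(Q)\to\K(L)$.
By (1) this functor is bijective on each $\Hom(E_p,E_q[i])$.
The $E_p$ generate $\K(Q)$, so it is fully faithful by the five lemma.
Its essential image is therefore the triangulated subcategory generated by the $T_p$.

For $a<b<c$, the composite $E_a\to E_b\to E_c$ gives a triangle $X_{ab}\to X_{ac}\to X_{bc}\to X_{ab}[1]$.
If two of these three objects are in the image then so is the third.
By connectedness the image contains every $X_{ab}$, so it is $\D(L)$.
\end{proof}

\subsection{Folding and Rotation}
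We now apply Lemma \ref{lem:tilting} twice.

\begin{definition}\label{def:folding}
The \ul{folding} of $A_\R$ is the totally ordered set $L(A_\R)=(C,\trianglelefteq)$ obtained by listing the odd cuts in decreasing order and then the even cuts in increasing order.
\end{definition}

\begin{example}
If $S=\{0\}$ and $s_0=0$, the folding is
$0^-\lhd\cdots\lhd-\infty\lhd 0^+\lhd\cdots\lhd+\infty$.
\end{example}

\begin{proposition}\label{prop:folding}
There is a $k$-linear triangulated equivalence $\Phi:\DbAR\to\D(L(A_\R))$ sending each projective $M_{ab}$ to $X_{ab}$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:part one} and Lemma \ref{lem:projectives}(1) we have $\DbAR\simeq\K(\mathcal P)$.
Let $(a,b),(c,d)\in\mathcal P$.
By Lemma \ref{lem:projectives}(2), both of $a,c$ precede both of $b,d$ in the folding.
So Lemma \ref{lem:hom} gives
\begin{align*}
\Hom(X_{ab},X_{cd})\neq0 &\iff a\trianglelefteq c\text{ and }b\trianglelefteq d \iff c\leq a\text{ and }b\leq d,\\
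\Hom(X_{ab},X_{cd}[1])\neq0 &\iff c\lhd a\text{ and }d\lhd b \iff a<c<d<b.
\end{align*}
The first condition is the order on $\mathcal P$, and the second never holds by Lemma \ref{lem:projectives}(3).
Thus the functor $(a,b)\mapsto X_{ab}$, with canonical maps in each degree, satisfies (1) of Lemma \ref{lem:tilting}.
It satisfies (2) by Lemma \ref{lem:projectives}(4).
\end{proof}

For totally ordered sets $A$ and $B$, write $A+B$ for $A$ followed by $B$.
For $o\in L$ put
\[ L_o=L_{>o}+L_{<o}. \]
In other words, we close $L$ into a circle and remove $o$.

\begin{proposition}\label{prop:rotation}
For every $o\in L$ there is a $k$-linear triangulated equivalence $\K(L_o)\simeq\D(L)$.
\end{proposition}
\begin{proof}
Put $T_c=X_{oc}$ for $c>o$ and $T_c=X_{co}[1]$ for $c<o$.
All of these have $E_o$ in degree $-1$.
If $c$ precedes $d$ in $L_o$, let $T_c\to T_d$ be canonical in each degree where both complexes are nonzero.
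These are chain maps and they are closed under composition.

We check (1) of Lemma \ref{lem:tilting} using Lemma \ref{lem:hom}.
If $c$ and $d$ are on the same side of $o$, then $\Hom(T_c,T_d[i])\neq0$ exactly when $i=0$ and $c\leq d$.
If $d<o<c$ it is nonzero exactly when $i=0$.
If $c<o<d$ it is always zero.
In the nonzero cases our map is the generator.
The graph in (2) is a star with center $o$.
\end{proof}

We call $B+A$ a \ul{rotation} of $A+B$.
Rotation does not change $L_o$, so it does not change $\D(L)$ up to equivalence.

\subsection{The Euler Form}
Let $\Z^{(L)}$ be the free abelian group with basis $e_a$, $a\in L$, and let $v\cdot w$ be the dot product for which this basis is orthonormal.
Define a second bilinear form by $\langle e_a,e_b\rangle=1$ if $a\leq b$ and $\langle e_a,e_b\rangle=0$ otherwise.
Since $\langle e_a,e_b\rangle+\langle e_b,e_a\rangle=e_a\cdot e_b+1$, we have
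\begin{equation}\label{eq:symmetric}
\langle v,w\rangle+\langle w,v\rangle=v\cdot w\qquad\text{if $v$ and $w$ have coordinate sum $0$.}
\end{equation}

For a bounded complex $Y$ over $kL$, let $[Y]\in\Z^{(L)}$ be the alternating sum of its terms, where $[E_a]=e_a$.
Taking the Euler characteristic of the Hom complex gives
\[ \chi(Y,Y'):=\sum_i(-1)^i\dim\Hom(Y,Y'[i])=\langle[Y],[Y']\rangle. \]
The form $\langle-,-\rangle$ is unitriangular, hence nondegenerate.
So $[Y]$ depends only on the isomorphism class of $Y$ in $\K(L)$ and is additive on triangles.
As $[X_{ab}]=e_b-e_a$, the classes of objects of $\D(L)$ are exactly the vectors with coordinate sum $0$.

The following is the converse of Proposition \ref{prop:rotation}.

\begin{proposition}\label{prop:converse}
Let $H$ be a totally ordered set and $F:\K(H)\to\D(L)$ a triangulated equivalence, not necessarily $k$-linear.
Then $H\cong L_o$ for some $o\in L$.
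\end{proposition}
\begin{proof}
Put $Y_p=FE_p$ and $v_p=[Y_p]$.
The $Y_p$ generate $\D(L)$, so the $v_p$ span the group of vectors with coordinate sum $0$.
For $p\leq q$, composition with the image of the canonical map gives bijections
\[ \End(Y_p)\longrightarrow\Hom(Y_p,Y_q)\longleftarrow\End(Y_q), \]
and these are $k$-linear even if $F$ is not.
Hence there is an integer $m\geq1$ such that $\langle v_p,v_q\rangle$ is $m$ for $p\leq q$ and $0$ for $p>q$.
Then $m$ divides $\langle e_b-e_a,e_b-e_a\rangle=1$, so $m=1$.

By \eqref{eq:symmetric} we have $v_p\cdot v_p=2$, and $v_p\cdot v_q=1$ for $p\neq q$.
The first equation says that $v_p=e_{b_p}-e_{a_p}$ for some $a_p\neq b_p$.
The second says that the points $(a_p,b_p)\in L\times L$ are distinct and that any two share a row or a column.
Such points all lie in one row or in one column: if two share a row, a third outside that row cannot share a column with both.
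Composing $F$ with $[1]$ exchanges $a_p$ and $b_p$, so we may assume that all $a_p$ are equal to one element $o$.

Now $p\mapsto b_p$ is an injection $H\to L\setminus\{o\}$.
It is surjective because each $e_c-e_o$ is in the span of the $v_p$.
Finally $v_p=[T_{b_p}]$ in the notation of the proof of Proposition \ref{prop:rotation}.
Therefore
\[ p\leq q\iff\langle v_p,v_q\rangle=1\iff\chi(T_{b_p},T_{b_q})=1\iff b_p\leq b_q\text{ in }L_o. \qedhere \]
\end{proof}

\subsection{The Classification}
Let $\II$ be the ordered set of cuts $c$ with $0^+\leq c\leq1^-$.
Rescaling and reflecting show that each $C_n$ and its reverse are isomorphic to $\II$.
Splitting at $\frac12$ shows that $\II\cong\II+\II$.
Put
\[ L^0=\II,\qquad L^1=\cdots+\II+\II+\II+\cdots,\qquad L^2=L^1+L^1. \]
Thus $L^1$ is isomorphic to the set of all cuts $x^\pm$ with $x\in\R$.

\begin{theorem}\label{thm:main}
There is a triangulated equivalence $\DbAR\simeq\D^b(A'_\R)$ if and only if $u(A_\R)=u(A'_\R)$.
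\end{theorem}
\begin{proof}
\textbf{Sufficiency.}
Let $u=u(A_\R)$.
List the reverses of the $C_n$ for decreasing odd $n$, and then the $C_n$ for increasing even $n$.
This list is $L(A_\R)$ up to rotation.
Indeed, declaring $-\infty$ odd does not move it, and declaring $+\infty$ even at most moves it from the first place to the last.

The list is a sum of copies of $\II$.
If $N$ is finite it is isomorphic to $L^0$.
If $N$ is bounded only below it is $L^1$.
If $N$ is bounded only above it is $(\II+\II+\cdots)+(\cdots+\II+\II)$, a rotation of $L^1$.
If $N=\Z$ it is $L^2$.
So $\DbAR\simeq\D(L^u)$ by Propositions \ref{prop:folding} and \ref{prop:rotation}.

\textbf{Necessity.}
Suppose $\D(L^u)\simeq\D(L^{u'})$ and choose $o\in L^u$.
By Propositions \ref{prop:rotation} and \ref{prop:converse} we have $(L^u)_o\cong(L^{u'})_{o'}$ for some $o'$.
It remains to recover $u$ from $(L^u)_o$.

A \ul{gap} of a totally ordered set is a decomposition $A+B$ into nonempty parts such that $A$ has no greatest element and $B$ has no least element.
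Adjoining a new least and a new greatest element to $L_o$ gives $L_{\geq o}+L_{\leq o}$.
This set has one gap for each gap of $L$, and one more exactly when $L$ has neither a greatest nor a least element.
Since $\R$ is complete, $L^0$ and $L^1$ have no gaps, and so $L^2$ has one.
The set $L^0$ has both extreme elements, while $L^1$ and $L^2$ have neither.
So for $L=L^u$ the total number of gaps is $u$.
Therefore $u=u'$.
\end{proof}

\section{Mutation and Embeddings of Cluster Theories}\label{sec:clusters}
In this section we apply the folding to the cluster category $\CAR$ of \cite{IRT3}.
We first recall the definitions made there.

The indecomposables of $\CAR$ are, up to isomorphism, those of $\repAR$.
Two of them, $V$ and $W$, are \ul{$\mathbf E$-compatible} if $\chi(V,W)\geq0$ and $\chi(W,V)\geq0$, with $\chi$ computed in $\DbAR$.
(In \cite{IRT3} this is written as a pairing of $g$-vectors, which amounts to computing $\chi$ from projective resolutions.)

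For any compatibility relation, a \ul{cluster} is a maximal pairwise compatible set.
A \ul{replacement} for a member $V$ of a cluster is an indecomposable compatible with every member except $V$.
A \ul{mutation} is a bijection between clusters that replaces one member and fixes the others.
When replacements are unique, the clusters and the composites of mutations form a groupoid, the \ul{cluster theory}.
An \ul{embedding} of cluster theories is a functor $F$ that is injective on clusters and sends mutations injectively to mutations, together with injections $\eta_T:T\to FT$ that are natural in $T$.

\subsection{Chords}\label{sec:chords}
Every indecomposable of $\repAR$ is isomorphic to some $M_I$ \cite{IRT1}.
Moreover $M_I$ is finitely generated exactly when $I$ meets finitely many segments, since one projective generates the part of $M_I$ over each segment.
So the indecomposables are the $M_{ab}$ with $a<b$ in $C$.

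Replace each cut $c\in C$ by two consecutive points $c'<c''$ of the same parity as $c$.
Call $c'$ a \ul{tail} and $c''$ a \ul{head}.
Fold these points as in Definition \ref{def:folding} and close them into a circle.
The symbol $<$ still refers to the order before folding.
Note that every initial segment for $<$ is an arc of the circle.

Two chords \ul{cross} if their endpoints are distinct and alternate around the circle.
A chord $pq$ is \ul{admissible} if $p$ is a tail, $q$ is a head, and $p<q$.
We draw $M_{ab}$ as the admissible chord $a'b''$.
The remaining admissible chords $c'c''$ cross nothing, and we harmlessly add them to every cluster.

\begin{lemma}\label{lem:chords}
Two indecomposables are $\mathbf E$-compatible if and only if their chords do not cross.
\end{lemma}
\begin{proof}
The homomorphism sending $e_c$ to the indicator function of $\{x\in\R:x<c\}$ is injective on vectors with coordinate sum $0$.
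It sends $[\Phi V]$ to the dimension function of $V$ when $V$ is projective, and hence for all $V$ in $\repAR$.
Thus $[\Phi M_{ab}]=e_b-e_a$ for all $a<b$.

Let $V=M_{ab}$ and $W=M_{cd}$ be distinct.
Up to a sign, $x\mapsto\langle e_b-e_a,e_x\rangle$ is the indicator function of a half-open interval of $L(A_\R)$ with endpoints $a$ and $b$.
So $\chi(V,W)\in\{0,\pm1\}$, and if $a,b,c,d$ are distinct it is nonzero exactly when the chords cross.
The same holds for $\chi(W,V)$.
By \eqref{eq:symmetric} the sum of these two numbers is $(e_b-e_a)\cdot(e_d-e_c)$.

If the four cuts are distinct the sum is $0$, and the claim follows.
If $a=c$ or $b=d$ the sum is $1$, so $V$ and $W$ are compatible; their chords share an endpoint.
Otherwise we may assume $b=c$.
The sum is $-1$, so $V$ and $W$ are incompatible.
Their chords cross, since $a',b',b'',d''$ occur in this order in one direction around the circle.
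\end{proof}

We will use two elementary facts about polygons inscribed in a circle.
\begin{enumerate}
\item[(G1)] A chord that crosses a side of a quadrilateral crosses one of its diagonals.
\item[(G2)] A chord that crosses a diagonal of a polygon, but no side, is itself a diagonal.
\end{enumerate}
By (G1), if $W$ is a replacement for $V\in T$, the sides of the quadrilateral with diagonals $V$ and $W$ cross nothing in $T$.

\begin{theorem}\label{thm:mutation}
Let $T$ be an $\mathbf E$-cluster and $W$ a replacement for $V\in T$.
Then $W$ is the only replacement for $V$, and $(T\setminus\{V\})\cup\{W\}$ is an $\mathbf E$-cluster.
\end{theorem}
\begin{proof}
If two admissible chords cross then both tails are less than both heads.
Otherwise an initial segment would separate one chord from the other.

Let $V=pq$ and let $W_1=p_1q_1$ and $W_2=p_2q_2$ be replacements.
The sides $pq_i$ and $p_iq$ are admissible, so by maximality they belong to $T\setminus\{V\}$.
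Suppose $p_1$ and $p_2$ are on the same side of $V$.
If $p_1$ were strictly between $p_2$ and $q$ on that side then $W_1$ would cross $p_2q$.
By symmetry $p_1=p_2$, and likewise $q_1=q_2$.

Suppose instead that $p_1$ and $p_2$ are on opposite sides.
Since $pq_2$ does not cross $p_1q$ and $pq_1$ does not cross $p_2q$, the circular order is $p,q_2,p_1,q,p_2,q_1$.
Then $V,W_1,W_2$ cross pairwise, so some initial segment contains the three tails and none of the heads.
This is impossible, because it is an arc and the tails and heads alternate.

Finally, an admissible chord that crosses nothing in $T\setminus\{V\}$ is either in $T$ or a replacement for $V$.
Hence $(T\setminus\{V\})\cup\{W\}$ is maximal.
\end{proof}

\subsection{Embeddings}
For $Z\subset\R$, let $\mathscr T(Z)$ be the groupoid of maximal noncrossing sets of chords $xy$, where $x<y$ in $Z$, with morphisms generated by mutations.
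Boundary edges lie in every cluster and may be ignored.
Then $\mathscr T_{\mathbf N_n}(\mathcal C(A_n))$ is $\mathscr T(Z)$ for a set of $n+3$ points \cite{CCS}, and $\mathscr T_{\mathbf N_\infty}(\mathcal C(A_\infty))$ is $\mathscr T(Z)$ for a set of order type $\Z$ \cite{HJ}.
The indecomposables of $\mathcal C_\pi$ are the geodesics of the hyperbolic plane, and they are compatible when they do not cross \cite{IT}.
So $\mathscr T_{\mathbf N_\R}(\mathcal C_\pi)$ is $\mathscr T(Z)$ for a half-open interval.
One theorem therefore covers all three cases.

\begin{theorem}\label{thm:embedding}
For every $Z\subset\R$ and every $A_\R$ there is an embedding $\mathscr T(Z)\to\mathscr T_{\mathbf E}(\CAR)$.
\end{theorem}
\begin{proof}
Only the order on $Z$ matters, so we may assume that $Z$ lies in the interior of one segment.
For $x\in Z$, the head $h_x=(x^-)''$ and the tail $t_x=(x^+)'$ are adjacent on the circle.
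Define $\iota(xy)=t_xh_y$, the chord of the open interval $(x,y)$.
The map $\iota$ is injective, and two chords cross if and only if their images do.
For a cluster $T$ of $\mathscr T(Z)$, let $R(T)$ be the set of admissible chords outside the image of $\iota$ that cross nothing in $\iota T$.

We claim that mutation does not change $R(T)$.
A mutation exchanges $wy$ and $xz$ for some $w<x<y<z$.
By (G1) the sides $wx,xy,yz,wz$ lie in both clusters.
Consider the hexagon with vertices $t_w,h_x,t_x,h_y,t_y,h_z$.
Four of its sides are the images of these four chords, and the other two join adjacent points.
Its only admissible diagonals are $\iota(wy)$ and $\iota(xz)$.
So by (G2) a member of $R(T)$ crosses neither of them.
The same applies to the mutated cluster, which proves the claim.

For each connected component of $\mathscr T(Z)$, use Zorn's lemma to choose one maximal noncrossing subset $R$ of the common set $R(T)$.
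Put $FT=\iota T\amalg R$.
This is an $\mathbf E$-cluster: no chord in the image of $\iota$ can be added since $T$ is maximal, and no other chord can be added since $R$ is maximal.
On morphisms put $F\mu=\iota\mu\iota^{-1}\amalg 1_R$, and let $\eta_T$ be the restriction of $\iota$.
Then $F$ is a functor that sends mutations to mutations, and $\eta$ is natural.
Since $T=\iota^{-1}(FT)$, the functor $F$ is injective on clusters and on mutations.
\end{proof}

\end{document}
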